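\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amssymb,amsmath}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\ad{\mathop{\mathrm{ad}}\nolimits}
\def\diag{\mathop{\mathrm{diag}}\nolimits}
\def\Pf{\mathop{\mathrm{Pf}}\nolimits}
\def\Eu{\mathop{\mathrm{Eu}}\nolimits}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bc{\mathbf c}\def\bV{\mathbf V}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Recursion operator, Hamiltonian structures and conservation laws of the IGSG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We factor the Marvan--Pobo\v ril recursion operator for the intrinsic generalized sine-Gordon equation in $n>2$ independent variables into two compatible Poisson structures, and prove that the generalized pmKdV equation is bi-Hamiltonian and integrable. We then determine all autonomous polynomial conservation laws of every degree $q<n$. They are generated, with one relation, by the coordinate differentials, the Hamiltonians of the recursion, and finitely many explicit forms of higher degree.

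{\bf MS Classification (2020).} 35Q53, 37K10, 37K30, 53C42, 58J70.
\end{abstract}

\paragraph{Introduction.}
In two independent variables, a recursion operator is typically the ratio of two compatible Poisson structures~\cite{F-F}, and one expects the associated Hamiltonians to account for the conservation laws. In more variables both points are less clear, since conservation laws then come in all degrees $1,\dots,n-1$.

Marvan and Pobo\v ril~\cite{M-P} found a recursion operator $\mathcal L$, in the sense of Guthrie~\cite{G}, for the intrinsic generalized sine-Gordon (IGSG) equation~\cite{B-T} in any dimension. They computed one higher flow, the generalized pmKdV equation, and conjectured that it is integrable. They also asked for a classical recursion operator, a bi-Hamiltonian formulation and a proof of locality.

Our first aim is to answer these questions (Theorem~\ref{T1}). Our second aim is to show that the Hamiltonians produced by the recursion are complete. Together with the $dx^i$ and a few explicit forms, they generate the autonomous polynomial conservation laws of all degrees below $n$, and we find all relations (Theorem~\ref{T2}). Both results hold for every value of the curvature~$K$.

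Commuting flows of the generalized sine-Gordon equation were constructed by Terng~\cite{T2} from a splitting of a loop algebra; see also Ma and Wu~\cite{M-W}. We do not claim their existence as new, but we need to obtain them from $\mathcal L$. For $K=0$ the rotation coefficients satisfy a $U/K$-system. Poisson structures for hierarchies of that kind appear in~\cite{T1} and, for the vector mKdV equation, in~\cite{S-W}. Terng and Wang~\cite{T-W} constructed conservation laws of degrees $1$ and $n-1$ for $U/K$-systems. Tenenblat and Tumpach~\cite{T-T} obtained conservation laws of the IGSG equation from special orthonormal frames. We know of no earlier bi-Hamiltonian formulation for $K\ne0$, and of no completeness result for $n>2$.

Several tools are borrowed. The Lax form of a recursion operator follows~\cite{G-K-S}, and our symplectic forms are of Krichever--Phong type~\cite{K-P}. The description of jets as functions on a loop group is due to Feigin, Frenkel and Enriquez~\cite{Fe-Fr,E-F}. Lemma~\ref{L} is an application of Jantzen's translation functors~\cite{J}. The odd forms below are related to the Chern--Simons forms of the Darboux system~\cite{M-N-R}, and the single relation resembles that found for affine Jacobians in~\cite{N-S}.

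Throughout, $n\ge3$.

\paragraph{The equation}
has unknowns $v^i$ and $h^{ij}$, with $h^{ii}=0$, and reads
\begin{equation}\label{Eq}
\begin{gathered}
\sum_i (v^i)^2=1,\quad v^i_j=v^jh^{ji},\quad v^i_i=-\sum_s v^sh^{is},\quad h^{ij}_k=h^{ik}h^{kj},\\
h^{ij}_i+h^{ji}_j+\sum_s h^{si}h^{sj}+Kv^iv^j=0,\qquad
h^{ij}_j+h^{ji}_i+\sum_s h^{is}h^{js}=0,
\end{gathered}
\end{equation}
where $i,j,k$ are distinct and subscripts stand for derivatives. The system is passive~\cite{M-P}. As coordinates we take $v\in S^{n-1}$ and $D_k^rh^{kj}$, $D_k^rh^{jk}$ with $k<j$, $r\ge0$. Let $\mathcal F$ be the algebra of polynomials in these, and $d=\sum dx^kD_k$ the horizontal differential. Put
$$
E=\diag(dx^1,\dots,dx^n),\qquad \alpha=h^TE-Eh,\qquad \beta=hE-Eh^T.
$$
Then $\beta\wedge E+E\wedge\alpha=0$, and the differential equations in \eqref{Eq} become
$$
dv=\alpha v,\qquad d\alpha=\alpha\wedge\alpha,\qquad d\beta=\beta\wedge\beta-KEv\wedge v^TE.
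$$

\paragraph{The zero-curvature representation}
will be used in two gauges. With $\mu=\lambda^2$, let
$$
N=\mu+Kvv^T,\qquad M=N^{1/2}=\lambda+(\sqrt{\lambda^2+K}-\lambda)vv^T,
$$
the root being expanded at $\lambda=\infty$. The forms
$$
A=\begin{pmatrix}\alpha&-ME\\ EM&\beta\end{pmatrix},\qquad
U=\begin{pmatrix}\alpha&-NE\\ E&\beta\end{pmatrix}
$$
satisfy $dA=A\wedge A$ and $dU=U\wedge U$. The first is that of Beals and Tenenblat~\cite{B-T}, and the second is its gauge transform by $\diag(M,1)$. We write $\nabla_U=d-\ad U$.

Let $J_i=\left(\begin{smallmatrix}0&-e_{ii}\\ e_{ii}&0\end{smallmatrix}\right)$ and $J=\sum J_i\,dx^i$. The $J_i$ span a Cartan subalgebra of $so(2n)$, and $A=\lambda J+O(1)$. By the Drinfeld--Sokolov lemma~\cite{D-S} there is a unique $\psi=\exp\sum_{j>0}\chi_j\lambda^{-j}$, with $\chi_j\in so(2n)\otimes\mathcal F$ orthogonal to all $J_i$, such that
\begin{equation}\label{B}
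B=\psi^{-1}A\psi-\psi^{-1}d\psi=\lambda J-\sum_i\sum_{m\ge0}J_i\,\xi^i_m\lambda^{-2m-1}.
\end{equation}
One solves recursively for $\chi_j$ along one regular direction, and flatness then forces the other components into the Cartan subalgebra. Only odd powers occur because $\lambda\mapsto-\lambda$ acts on $A$ as conjugation by $\diag(1,-1)$. Since $B$ is flat, the $1$-forms $\xi^i_m$ are closed. The first ones are
$$
\xi^i_0=\sum_sh^{is}h^{si}dx^s-\tfrac12\Bigl(K(v^i)^2+\sum_s\bigl((h^{si})^2+(h^{is})^2\bigr)\Bigr)dx^i .
$$
Observe that $\sum_i dx^i\wedge\xi^i_0=0$.

\paragraph{Symmetries and the recursion operator.}
A symmetry is a solution $Y=(V,H)$ of the linearization of \eqref{Eq}. We write $\delta_Y$, or just $\delta$, for variation along $Y$. Complete $H$ to a matrix $b$ by potentials $b^{ii}$ with $db^{ii}=\delta\xi^i_0$. For $i\ne j$ put
$$
\begin{aligned}
a^{ij}&=D_iH^{ij}+\textstyle\sum_sh^{si}b^{sj}-h^{ij}b^{ii}+Kv^iV^j,\\
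c^{ij}&=-D_jH^{ij}-\textstyle\sum_sb^{is}h^{js}+h^{ij}b^{jj},
\end{aligned}
$$
and let $a^{ii}=c^{ii}=0$. The linearized second line of \eqref{Eq} says that $a$ and $c$ are antisymmetric. We use the covariant differentials
$$
\nabla V=dV-\alpha V,\quad \nabla a=da-[\alpha,a],\quad \nabla b=db-\beta b+b\alpha,\quad \nabla c=dc-[\beta,c].
$$
Thus $\nabla V=\delta\alpha\,v$. The linearized equations $h^{ij}_k=h^{ik}h^{kj}$ and the definitions of $b^{ii},a,c$ combine into
\begin{equation}\label{b}
\nabla b+KEvV^T=Ea-cE.
\end{equation}

Apply $\nabla$ to \eqref{b} and use $\nabla^2b=KEv\wedge v^TEb$. This gives $E\wedge\nabla a+\gamma\wedge E=0$, where $\gamma=\nabla c-K(bvv^TE-Evv^Tb^T)$. Hence the $(i,j)$ entries of the antisymmetric forms $\nabla a$ and $\gamma$ are combinations of $dx^i,dx^j$. Comparing coefficients, we get a unique off-diagonal matrix $\tilde H$ with
\begin{equation}\label{ac}
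\nabla a=\tilde H^TE-E\tilde H,\qquad \gamma=\tilde HE-E\tilde H^T.
\end{equation}
Define $LY=(av,\tilde H)$. Then
\begin{equation}\label{W}
\delta_{LY}U-\mu\,\delta_YU=\nabla_UW_Y,\qquad
W_Y=\begin{pmatrix}a-KvV^T&-Nb^T\\ b&c\end{pmatrix}.
\end{equation}
Indeed, the diagonal blocks of \eqref{W} are \eqref{ac}, and the lower left block is \eqref{b}. By the transpose of \eqref{b} and $NV=\mu V$, the upper right block of $\nabla_UW_Y$ equals $[N,a]E+\mu\,\delta_YN\,E$, and $[N,a]=-\delta_{LY}N$.

By \eqref{W} the form $\delta_{LY}U$ is $\nabla_U$-closed, and by \eqref{ac} we have $\nabla(av)=\delta_{LY}\alpha\,v$. So $LY$ is a symmetry. A symmetry is determined by its $V$-component. With $Q^i=-2b^{ii}$, the vector $2av$ is the $V$-component in formula~(11) of~\cite{M-P} (an idle summation sign in its third term being dropped). Therefore $\mathcal L=2L$.

For a second symmetry $Z$, define the $1$-form
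$$
S(Y,Z)=\tr\bigl((Ea-cE)^TH_Z\bigr)-KV_Z^TEbv ,
$$
where $a,b,c$ belong to $Y$. We have
$$
\tr(a\,\delta_Z\alpha)+\tr(c\,\delta_Z\beta)=2\tr\bigl((Ea-cE)^TH_Z\bigr)
$$
and $V_Y^T\nabla V_Z=d(V_Y^TV_Z)-v^TEbV_Z+V_Z^TEbv$. Consequently
\begin{equation}\label{S}
\tr(W_Y\,\delta_ZU)=2S(Y,Z)-K\,d(V_Y^TV_Z).
\end{equation}
The right-hand side does not depend on $\mu$.

\paragraph{The hierarchy of symmetries.}
Fix $i$, and put $G=\diag(M,1)\psi$ and $\Phi=\lambda GJ_iG^{-1}$. Then $\nabla_U\Phi=0$ and
$$
\Phi=\begin{pmatrix}N\ba&-N\bb^T\\ \bb&\bc\end{pmatrix},\qquad
(\ba,\bb,\bc)=\sum_{m\ge0}(a_m,b_m,c_m)\mu^{-m}.
$$
Here $a_m,c_m$ are antisymmetric, $a_0=0$, $b_0=e_{ii}$, and all entries lie in $\mathcal F$. Let $X^i_m$ have the components $V_m=a_mv$ and the off-diagonal part of $b_m$. The left blocks of $\nabla_U\Phi=0$ read
$$
\nabla b_m+KEvV_m^T=Ea_{m+1}-c_mE,\qquad \nabla a_m=b_m^TE-Eb_m.
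$$
Comparison with \eqref{b} and \eqref{ac} gives $X^i_0=0$ and $X^i_{m+1}=LX^i_m$, with local potentials. In particular $X^i_1$ is the $x^i$-translation, and $2X^i_2$ is the generalized pmKdV flow of~\cite{M-P}.

Moreover, $\sum_m\mu^{-m}W_{X^i_m}=\Phi$. Also $\delta U=G\,\delta B\,G^{-1}+\nabla_U(\delta G\,G^{-1})$, so that $\tr(\Phi\,\delta U)\equiv\lambda\tr(J_i\,\delta B)$ modulo exact forms. By \eqref{B} and \eqref{S},
\begin{equation}\label{Len}
S(X^i_m,Z)\equiv\delta_Z\xi^i_m .
\end{equation}
Thus the $\xi^i_m$ are the Hamiltonians of the recursion.

To check commutativity, let primes denote the same objects for a second index and a second parameter $\mu'$. Put $X'=\sum_m X'_m\mu'^{-m}$. By \eqref{W},
$$
(\mu'-\mu)\delta_{X'}U=\nabla_UW,\qquad W=\begin{pmatrix}N'\ba'&-N\bb'^T\\ \bb'&\bc'\end{pmatrix}.
$$
Hence $\Psi=(\mu'-\mu)\delta_{X'}\Phi-[W,\Phi]$ satisfies $\nabla_U\Psi=0$. Now $G^{-1}\Psi G$ lies in the image of $\ad J_i$, while the $x^i$-equation shows that its leading coefficient in $\lambda$ commutes with $J_i$. So $\Psi=0$. With $\bV=\ba v=\mu^{-1}N\ba v$, the left blocks of $\Psi=0$ give
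$$
\begin{aligned}
(\mu'-\mu)\,\delta_{X'}\bb&=\bb'N\ba-\bb N'\ba'+\bc'\bb-\bc\bb',\\
(\mu'-\mu)\,\delta_{X'}\bV&=N'\ba'\bV-N\ba\bV'+(\bb^T\bb'-\bb'^T\bb)v .
\end{aligned}
$$
The right-hand sides change sign when primed and unprimed objects are exchanged. Therefore all the $X^i_m$ commute.

\paragraph{The classical recursion operator.}
Put $x=x^1$ and $D=D_1$; the other directions follow by permuting indices. Write $v=(v^1,v_\perp)$, $p=(h^{s1})_{s>1}$ and $q=(h^{1s})_{s>1}$. Where $v^1\ne0$, the $x$-equations in \eqref{Eq} give $q=Dv_\perp/v^1$, and make the remaining $h^{st}$ potentials of the $p_sq_t$. So the dependent variables of the generalized pmKdV equation are the $2n-2$ functions $u=(v_\perp,p)$.

Now let $Y=(V_\perp,\delta p)$ be an arbitrary variation of $u$. Put $\theta=\frac12(K(v^1)^2+|p|^2+|q|^2)$. Let $\hat b$ be the lower right $(n-1)\times(n-1)$ block of $b$, and let $f=(a^{1s})_{s>1}$, $g=(c^{1s})_{s>1}$. Solving the $dx$-components of \eqref{b} and \eqref{ac}, we obtain $LY=(\tilde V_\perp,\tilde\delta p)$ in the form
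\begin{equation}\label{RO}
\begin{aligned}
&b^{11}=-D^{-1}\delta\theta,\qquad \hat b=D^{-1}\delta(pq^T),\\
&f=D\,\delta q+\hat b^Tp-b^{11}q+Kv^1V_\perp,\qquad g=D\,\delta p+\hat bq-b^{11}p,\\
&\tilde V_\perp=-v^1f+\bigl(D^{-1}(qf^T-fq^T)\bigr)v_\perp,\\
&\tilde\delta p=-Dg+\bigl(D^{-1}(pg^T-gp^T)\bigr)p-Kv^1(v^1\delta p+\hat bv_\perp).
\end{aligned}
\end{equation}
The $dx$-component of $S(Y,Z)$ is $f\cdot\delta_Zq+g\cdot\delta_Zp-KV_Z^1(bv)^1$. Using $\nabla V=\delta\alpha\,v$, we see that it defines the weakly nonlocal operator $S$ given by
\begin{equation}\label{Sop}
\begin{aligned}
\int Z\cdot SY=\int\Bigl(&\delta_Zq\cdot D\delta_Yq+\delta_Zp\cdot D\delta_Yp
+K(V^1_ZDV^1_Y-V_{Z\perp}\cdot DV_{Y\perp})\\
&+\delta_Z\theta\,D^{-1}\delta_Y\theta+\sum_{s,t}\delta_Z(p_sq_t)\,D^{-1}\delta_Y(p_sq_t)\Bigr).
\end{aligned}
\end{equation}

We understand nonlocal Poisson and symplectic structures as De Sole and Kac~\cite{D-K} do, and use two of their theorems on rational matrix pseudodifferential operators. First, an invertible skew-adjoint operator is symplectic if and only if its inverse is Poisson. Second, if $P_0,P_1$ are compatible Poisson structures and $P_0$ is invertible, then all $(P_1P_0^{-1})^kP_0$, $k\ge0$, are compatible Poisson structures.

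\begin{theorem}\label{T1}
For every $K$, the operators $P_0=S^{-1}$ and $P_1=LS^{-1}$ defined by \eqref{RO}, \eqref{Sop} are compatible Poisson structures, and so are all $L^kS^{-1}$. The flows $X^1_m$, $m\ge1$, are local in $u$ and commute, and $X^1_m$ has order $2m-1$ in $p$. They have common local conserved densities $\mathcal H_0,\mathcal H_1,\dots$, and
$$
X^1_m=P_0\frac{\delta\mathcal H_m}{\delta u}=P_1\frac{\delta\mathcal H_{m-1}}{\delta u}
$$
with local values of all integrations. The case $m=2$ is the generalized pmKdV equation.
\end{theorem}

\noindent{\it Proof.}
The map $V_\perp\mapsto\delta q$ is an invertible operator of order one. In the variables $(\delta q,\delta p)$ we have $S=D+\cdots$ and $L=-D^2+\cdots$. Hence $S$ and $L-\mu$ are invertible.

Let $U_1$ be the $dx$-component of $U$, let $\ell Y=\delta_YU_1$, and let $\nabla_\mu=D-\ad U_1$. The derivation of \eqref{W} and \eqref{S} works for each component separately. It therefore yields the operator identities $\ell(L-\mu)=\nabla_\mu W$ and $\ell^*W=2S$, where adjoints refer to the trace form on $gl(2n)$. Consequently
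$$
\omega_\mu:=\ell^*\nabla_\mu^{-1}\ell=2S(L-\mu)^{-1}.
$$

This operator is rational and skew-adjoint. Its closedness is an identity between trilinear pseudodifferential expressions modulo total derivatives, which we verify on $u$-independent variations $X,Y,Z$. Put $R_Y=\nabla_\mu^{-1}\ell Y$, so that $\omega_\mu(Y,Z)=\int\tr(R_Y\,\ell Z)$. Since $\nabla_\mu\delta_XR_Y=\delta_X\delta_YU_1+[\ell X,R_Y]$, we get
$$
\delta_X\omega_\mu(Y,Z)=\int\tr\bigl(R_Y\,\delta_X\delta_ZU_1-R_Z\,\delta_X\delta_YU_1-\ell X\,[R_Y,R_Z]\bigr).
$$
In the cyclic sum the second variations cancel, and what remains is $-\int D\tr(R_X[R_Y,R_Z])=0$. Thus $P_1-\mu P_0=2\omega_\mu^{-1}$ is Poisson for every $\mu$. The Jacobi identity is quadratic in $\mu$, so $P_0$ and $P_1$ are Poisson and compatible.

For locality, apply the Drinfeld--Sokolov lemma to $D-A_1$ and the single element $J_1$. It gives $\tilde\psi=1+O(\lambda^{-1})$, depending only on $v$ and the $x$-jets of $p,q$, such that $\tilde B=\tilde\psi^{-1}A_1\tilde\psi-\tilde\psi^{-1}D\tilde\psi$ commutes with $J_1$. Both $\tilde\psi J_1\tilde\psi^{-1}$ and $\psi J_1\psi^{-1}$ are annihilated by $D-\ad A_1$. The leading coefficient of their difference lies in the kernel and in the image of $\ad J_1$, so they coincide. Hence the $X^1_m$ and their potentials are local in $u$.

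Define $\mathcal H_m$ by $-\frac12\tr(J_1\tilde B)=\lambda-\sum\mathcal H_m\lambda^{-2m-1}$. The derivation of \eqref{Len} gives $SX^1_m=\delta\mathcal H_m/\delta u$, and we know that $X^1_m=LX^1_{m-1}$. By \eqref{W}, $\ell X^1_m$ lies in the image of $\nabla_\mu$. So $\tr(\Phi\,\ell X^1_m)$ is a total derivative, and every $\mathcal H_l$ is conserved. Commutativity was shown above, and the orders follow from \eqref{RO}. \hfill$\square$

\paragraph{Conservation laws}
of degree $q$ are the elements of the cohomology $\bar H^q$ of $d$ on forms with coefficients in $\mathcal F$. Conserved currents are the case $q=n-1$.

For odd $k\ge3$, put
$$
y_k=\tr(Eh)^k=\sum h^{i_1i_2}h^{i_2i_3}\cdots h^{i_ki_1}\,dx^{i_1}\wedge\dots\wedge dx^{i_k}.
$$
Only distinct indices contribute. So $h^{ij}_s=h^{is}h^{sj}$ shows that $dy_k$ is a multiple of $\tr(Eh)^{k+1}$, which vanishes because $k+1$ is even.

For even $n$ and an $so(n)$-valued $1$-form $\gamma$, define the Euler transgression
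$$
\Eu(\gamma)=\tfrac n2\int_0^1\Pf(\gamma,F_s,\dots,F_s)\,ds,\qquad F_s=s\,d\gamma-s^2\gamma\wedge\gamma .
$$
It has degree $n-1$, and $d\Eu(\gamma)=\Pf(F_1)$. Hence $\Eu(\alpha)$ is closed, and $\Eu(\beta)$ is closed when $K=0$.

\begin{theorem}\label{T2}
Let $\mathcal A$ be the free exterior algebra on the symbols
$$
dx^i,\qquad \xi^i_m\ (m\ge0),\qquad y_3,y_5,y_7,\dots,
$$
together with $\Eu(\alpha)$ if $n$ is even, and also $\Eu(\beta)$ if $n$ is even and $K=0$. Then the natural map
$$
\mathcal A\Big/\Bigl(\sum_i dx^i\wedge\xi^i_0\Bigr)\longrightarrow\bar H^*
$$
is bijective in every degree $q<n$.
\end{theorem}

For example, the $dx^i$ and the Hamiltonians \eqref{Len} form a basis of $\bar H^1$. For $n=3$, all conserved currents are combinations of their pairwise products. For $n\ge4$ there are further ones, starting with $y_3$.

The proof occupies the rest of the paper. We complexify, adjoin potentials $t^i_m$ with $dt^i_m=\xi^i_m$, and set $\hat h=h+\diag(t^i_0)$. The form $y_1=\tr(E\hat h)$ is closed, and $\tr(E\hat h)^k=\tr(Eh)^k$ for $k>1$. We first prove:

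\medskip
\noindent$(*)$ {\it In degrees $q<n$, the cohomology of $\mathcal F[t]$ has as a basis the monomials in $dx^i,y_1,y_3,\dots$ and the Euler forms listed in Theorem~\ref{T2}.}
\medskip

Give $v$, $D_k^rh^{ij}$, $t^i_m$, $dx^i$ the weights $0$, $r+1$, $2m+1$, $-1$. All formulas are homogeneous if $K$ has weight $2$. Hence $d$ is the weight-preserving differential $d_0$ of the case $K=0$, plus terms that lower the weight.

Let $\Gamma$ be the group of pairs $(\varepsilon,\eta)$ of signed permutation matrices with the same underlying permutation. It acts on the equation and on $\mathcal F[t]$ by
$$
v\mapsto\varepsilon v,\qquad \hat h\mapsto\eta\hat h\varepsilon^{-1},\qquad E\mapsto\eta E\varepsilon^{-1},
$$
each $t^i_m$ transforming as $dx^i$. Let $\Gamma_0$ be the subgroup where $\det\varepsilon=\det\eta=1$. Then $\Gamma$ is generated by $\Gamma_0$ and the reflections $r,r'$ equal to $\diag(1,\dots,1,-1)$ in the first and second factor, respectively.

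\paragraph{The flat case}
is a problem in Lie algebra cohomology. Let $\mathfrak k=so(n)\oplus so(n)$. Consider the loops in $so(2n)$ whose even coefficients are block diagonal and whose odd coefficients are block off-diagonal. Let $\mathfrak g$ be the corresponding affine Kac--Moody algebra; our reference is~\cite{Kac}.

Its simple roots $\pi_i$ are those of $\mathfrak k$ and $\pi_0=\iota-\varpi-\varpi'$. Here $\iota$ is the weight of $\lambda^{-1}$, and $\varpi,\varpi'$ are the highest weights of the two vector representations. The Dynkin diagram consists of the node $0$ and two arms, each a diagram of $so(n)$. The reflection $r$ fixes all Chevalley generators except at the far end of the first arm. There it exchanges the two fork nodes if $n$ is even, and changes the sign of the short root vectors if $n$ is odd. The same holds for $r'$ and the second arm.

The negative powers of $\lambda$ span the nilradical $\mathfrak u$ of a parabolic subalgebra. For a $\mathfrak k$-dominant integral weight $\kappa$, let $C(\kappa)$ be the module coinduced from the opposite parabolic subalgebra, that is, the contragredient of the generalized Verma module. It consists of the polynomial functions on $\exp\mathfrak u$ with values in the $\mathfrak k$-module of highest weight $\kappa$. The Casimir operator acts on it by $|\kappa+\rho|^2-|\rho|^2$.

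Let $K=0$ and $\varphi=\psi\exp(-\sum J_it^i_m\lambda^{-2m-1})$. By \eqref{B}, $d\varphi=A\varphi-\lambda\varphi J$, and so
\begin{equation}\label{phi}
A=(\lambda\varphi J\varphi^{-1})_{\ge0},\qquad D_i\varphi=-(\lambda\varphi J_i\varphi^{-1})_{<0}\,\varphi .
\end{equation}
Thus $\varphi$ defines a graded homomorphism from $\mathbb C[\exp\mathfrak u]$ to the algebra of polynomials in $t$ and the jets of $h$. Its image contains $\hat h$, which makes up the $\lambda^{-1}$-coefficient of $\varphi$, and is stable under the $D_i$. So the image contains $\psi$ and all $t^i_m$, and the map is onto. Both algebras are free on $n^2$ generators in each odd weight and $n(n-1)$ in each positive even weight. Hence the map is bijective.

By \eqref{phi}, the coinduced action of $-\lambda J_i$ is the covariant derivative along $x^i$ with respect to $(\alpha,\beta)$. Decompose the polynomials in $v$ into spherical harmonics and use $dv=\alpha v$. We obtain
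\begin{equation}\label{sum}
H^q(\mathcal F[t],d_0)=\bigoplus_{l\ge0}T^qC(l\varpi),
\end{equation}
where $T^qX=H^q(\mathfrak a,X)$ and $\mathfrak a$ is the abelian algebra spanned by the $\lambda J_i$.

Let $\mathcal W$ be the Weyl group and $w\cdot0=w\rho-\rho$. Call $w$ {\it minimal} if $w\cdot0$ is $\mathfrak k$-dominant. Equivalently, no reduced word for $w$ begins with a letter other than $s_0$. We write $|w|$ for the length.

\begin{lemma}\label{L}
Let $q<n$.

{\rm(a)} If $\kappa$ has level zero and $\kappa+\rho\notin\mathcal W\rho+\mathbb C\iota$, then $T^qC(\kappa)=0$.

{\rm(b)} If $w$ is minimal, then $T^qC(w\cdot0)\cong T^{q-|w|}C(0)$ as graded $\Gamma_0$-modules. Suppose that $r$ fixes the Chevalley generators of all letters of $w$, and let it act on the modules by fixing their highest weight vectors. Then the isomorphism commutes with $r$. The same holds for $r'$.
\end{lemma}

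\noindent{\it Proof.}
Let $\mathcal V_i$ be the integrable module with fundamental highest weight $\Lambda_i$. The elements $\lambda^{\pm1}J_k$ generate a Heisenberg algebra, whose centre acts on $\mathcal V_i$ by a nonzero scalar. By \cite[Lemma~9.13]{Kac}, $\mathcal V_i$ is a free $U(\mathfrak a)$-module. So is $\mathcal V_i\otimes X$ for any module $X$. Hence
\begin{equation}\label{free}
T^qY=0\quad(q<n)\quad\text{for every direct summand $Y$ of $\mathcal V_i\otimes X$.}
\end{equation}

In case (a), write $\kappa+\rho=w\nu$ with $\nu$ dominant. The weights $\nu$ and $\rho$ have the same level but different labels, so we can choose $i$ with $\langle\nu,\pi_i^\vee\rangle\ge2$. In case (b), let $\kappa=w\cdot0$, $\nu=\rho$ and $w=w's_i$ with $|w'|=|w|-1$. Then $w'$ is minimal.

In both cases $\nu-\Lambda_i$ is dominant, and we put $\kappa'=\kappa-w\Lambda_i$. For a simple root $\pi$ of $\mathfrak k$ we have
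$$
\langle\kappa'+\rho,\pi^\vee\rangle=\langle\nu-\Lambda_i,w^{-1}\pi^\vee\rangle>0 .
$$
In case (a) this holds because $\nu-\Lambda_i$ and $\nu$ have the same zero labels. In case (b) it holds because $w^{-1}\pi$ is a positive root other than $\pi_i$. So $\kappa'$ is $\mathfrak k$-dominant.

The module $\mathcal V_i\otimes C(\kappa')$ has a descending filtration with quotients $C(\kappa'+w\gamma)$, where $\gamma$ is a weight of $\mathcal V_i$. The pieces of higher $\lambda$-degree form the submodules. We have $(\nu-\Lambda_i,\gamma)\le(\nu-\Lambda_i,\Lambda_i)$, and $|\gamma|^2\le|\Lambda_i|^2$ by \cite[Prop.~11.4]{Kac}. Therefore
$$
|\kappa'+w\gamma+\rho|^2=|\nu-\Lambda_i+\gamma|^2\le|\nu|^2 .
$$
Equality requires $\Lambda_i-\gamma$ to be a sum of simple roots orthogonal to $\nu-\Lambda_i$. It therefore holds only for $\gamma=\Lambda_i$ and, in case (b), for $\gamma=\Lambda_i-\pi_i$. These weights have multiplicity one, and they give the $\mathfrak k$-dominant weights $\kappa$ and $w'\cdot0$. All terms in the Brauer--Klimyk formula for a tensor product multiplicity have the same norm, so each of these quotients occurs exactly once.

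Let $Y$ be the generalized eigenspace of the Casimir operator in $\mathcal V_i\otimes C(\kappa')$ for the eigenvalue $|\nu|^2-|\rho|^2$. In case (a), $Y=C(\kappa)$. In case (b), the difference $w'\cdot0-w\cdot0=w'\pi_i$ is a root of $\mathfrak u$, so we get an exact sequence
$$
0\to C(w\cdot0)\to Y\to C(w'\cdot0)\to0 .
$$
Now \eqref{free} and induction on $|w|$ prove the vanishing and the isomorphism. All the modules are $\mathfrak k$-integrable, so the maps commute with $\Gamma_0$.

Finally, suppose $r$ is as in the statement. The highest vector of either factor of $Y$ has a nonzero component along the product of an extremal vector of $\mathcal V_i$ and the highest vector of $C(\kappa')$. This extremal vector is obtained from the highest one by generators fixed by $r$. So $r$ fixes the highest vectors of both factors, and the sequence is $r$-equivariant. \hfill$\square$

\medskip
We first dispose of the terms with $l>0$ in \eqref{sum}. By Lemma~\ref{L}(a), we may assume that $l\varpi-e\iota=w\cdot0$ for some $e$ and some minimal $w$. Here $-w\cdot0$ is a sum of $|w|$ roots of $\mathfrak u$. Each of them has $\iota$-coefficient at least $1$ and $\varpi$-coefficient at least $-1$. Hence $l\le|w|\le e$.

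With $|\varpi|=1$ we have $(\rho,\varpi)=n/2-1$ and $(\rho,\iota)=n-1$. So $|w\rho|^2=|\rho|^2$ reads
$$
l(l+n-2)=2(n-1)e\ge2(n-1)l .
$$
Thus $|w|\ge l\ge n$, and $T^qC(l\varpi)=0$ for $q<n$ by Lemma~\ref{L}(b).

\paragraph{The remaining module}
$C(0)=\mathbb C[\exp\mathfrak u]$ is the first term of the de Rham complex of $\exp\mathfrak u$. This complex resolves the trivial $\mathfrak g$-module, and so does its generalized Casimir eigenspace for the eigenvalue zero,
$$
0\to\mathbb C\to C(0)\to\mathcal B^1\to\mathcal B^2\to\cdots .
$$
By Garland and Lepowsky~\cite{G-L}, $\mathcal B^p$ is filtered by the modules $C(w\cdot0)$ with $w$ minimal and $|w|=p$, each occurring once. The highest vector of $C(w\cdot0)$ is the wedge product of the root covectors corresponding to the inversions of $w$. In particular, it is fixed by $r$ or $r'$ under the hypothesis of Lemma~\ref{L}(b).

The spectral sequence $T^q\mathcal B^p\Rightarrow T^{p+q}\mathbb C=\Lambda^{p+q}(dx)$ is graded and $\Gamma$-equivariant. Let $q<n$. Every irreducible constituent of $T^qC(0)$ occurs either in $\Lambda^q(dx)$ or in some $T^{q+1-p}\mathcal B^p$ with $p\ge1$. By Lemma~\ref{L}, the latter is built from copies of $T^{q+1-2p}C(0)$. So only $p\le n/2$ matters, and $T^0C(0)=\mathbb C$.

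A minimal element of length at most $n/2$ does not reach the far end of an arm, with four exceptions. They occur for even $n$ and $p=n/2$, and are the words running along the path from the node $0$ to one of the fork nodes. They contribute only to $q=n-1$, by one copy of $\mathbb C$ in weight zero each. Two of them are exchanged by $r$ and fixed by $r'$, and the other two are exchanged by $r'$ and fixed by $r$. Induction on $q$ now gives the following.

\medskip
\noindent$(**)$ {\it For $q<n$, each constituent of $T^qC(0)$ is a copy of some $\Lambda^j(dx)$ in weight $-j$. The only possible exceptions are one copy of $\det\varepsilon$ and one of $\det\eta$, in weight zero, for even $n$ and $q=n-1$.}
\medskip

The isotypic subcomplex of type $\Lambda^j(dx)$ and weight $-j$ can be written down. For a set of indices $I$, let $\chi_I=\prod_{i\in I}\varepsilon_i\eta_i$ be the character by which the sign changes act on $dx^I$. Fix $I_0$ with $|I_0|=j$. We need the forms of character $\chi_{I_0}$ and weight $-j$ that transform like $dx^{I_0}$ under the permutations preserving $I_0$.

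Let $F\,dx^I$ be a monomial of this character and weight. The character of $F$ is a product of $2|I\triangle I_0|$ distinct signs. Each coordinate on $\exp\mathfrak u$, being a matrix entry, carries at most two signs and has weight at least one. Hence
$$
|I|-j=\text{weight of }F\ge|I\triangle I_0| .
$$
This forces $I_0\subset I$ and equality. So $F$ is a product of coordinates of weight one, namely $\prod_{i\in I\setminus I_0}\hat h^{i\sigma(i)}$ for a permutation $\sigma$ of $I\setminus I_0$.

Averaging over the permutations of the complement of $I_0$ turns $F\,dx^I$ into a multiple of $dx^{I_0}\wedge\prod\tr(E\hat h)^k$, with one factor for each cycle of $\sigma$. This vanishes unless the cycle lengths are odd and distinct. The remaining forms of degree at most $n$ are nonzero, and they are independent because their cycle types differ. All of them are closed, so the subcomplex has zero differential.

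We conclude that, for $q<n$, the monomials in $dx^i,y_1,y_3,\dots$ form a basis of $H^q(\mathcal F[t],d_0)$, apart from the possible exceptions in $(**)$.

\paragraph{Euler forms and nonzero curvature.}
Let $n$ be even and $K\ne0$. Then $d\Eu(\beta)$ is a nonzero multiple of
$$
\Omega=v^1\cdots v^n\,dx^1\wedge\dots\wedge dx^n .
$$
Both forms have the sign character $\prod\eta_i$. For the moment we consider only forms of this character.

There is no $\sigma$ with $d\sigma=\Omega$ all of whose terms have negative weight. Indeed, $\Omega$ has weight $-n$, whereas $(n-1)$-forms have weight at least $1-n$. So the top-weight part of $\sigma$ would be $d_0$-closed. By $(**)$ it would be $d_0$-exact, because $\prod\eta_i$ is not one of the $\chi_I$. Subtracting an exact form would then lower the weight of $\sigma$. After finitely many steps we would reach $\sigma=0$, a contradiction.

The top part $\Eu_0$ of $\Eu(\beta)$ has weight zero and is the Euler form for $K=0$. If $\Eu_0=d_0\sigma'$, then $\Eu(\beta)-d\sigma'$ is a multiple of a forbidden $\sigma$. If $\Eu_0$ is the top part of a $d$-closed form $\sigma'$, the same is true of $\Eu(\beta)-\sigma'$. Hence $\Eu_0$ is nontrivial for $K=0$, and it does not extend to a closed form for $K\ne0$.

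For $K=0$, the transposition $h\mapsto h^T$ is a symmetry of the complex of $C(0)$ and exchanges $\alpha$ and $\beta$. So $\Eu(\alpha)$ is nontrivial as well. Both exceptions in $(**)$ therefore occur, and $(*)$ is proved for $K=0$.

Now let $K\ne0$, with $n$ of either parity. The weight filtration is exhaustive and bounded below, so its spectral sequence converges. The first term is $H^*(\mathcal F[t],d_0)$. Every basis element of degree less than $n$ is the top part of a $d$-closed form, except $\Eu_0$. This is the only basis element with its sign character, and it does not survive. No differential ends in a degree less than $n$, since those starting in degrees less than $n-1$ vanish. This proves $(*)$ for all $K$.

\paragraph{Removal of the potentials.}
Let $\mathcal M=\mathcal A\otimes\Lambda(z)$, where $z$ has degree one, $d\mathcal A=0$ and $dz=\sum dx^i\wedge\xi^i_0$. Sending $z$ to zero gives a map from $\mathcal M$ to the horizontal complex of $\mathcal F$. Adjoin the potentials $t^i_m$ to both complexes. The cohomology of $\mathcal M[t]$ is the exterior algebra on the $dx^i$, the element $z+\sum t^i_0\,dx^i$, the $y_k$ with $k\ge3$, and the Euler forms. By $(*)$, the extended map is bijective on cohomology in degrees less than $n$.

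Either complex $\mathcal C$ is recovered from $\mathcal C[t]$ as follows. By the Poincar\'e lemma in the variables $t$, it is quasi-isomorphic to the double complex $\mathcal C[t]\otimes\Lambda(\zeta^i_m)$ with differential $d+\sum\zeta^i_m\,\partial/\partial t^i_m$. The cohomology of this double complex in degrees less than $n$ depends only on the truncation $\tau_{\le n-1}\mathcal C[t]$, which preserves $H^q(\mathcal C[t])$ for $q<n$ and has no other cohomology. Our map is a quasi-isomorphism on these truncations and commutes with the $\partial/\partial t^i_m$. Hence $H^q(\mathcal M)\cong\bar H^q$ for $q<n$.

Finally, $\sum dx^i\wedge\xi^i_0$ is a nondegenerate $2$-form in $2n$ of the generators of $\mathcal A$. Multiplication by it is therefore injective in degrees less than $n$. So $H^q(\mathcal M)$ is the degree $q$ part of $\mathcal A/(\sum dx^i\wedge\xi^i_0)$. This completes the proof of Theorem~\ref{T2}. \hfill$\square$

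\begin{remark}\rm
Theorem~\ref{T2} concerns forms that are polynomial in $v$ and the jets of $h$ and do not depend explicitly on $x$. Outside this class there are further closed forms, such as $\sum x^i\xi^i_0$, and we make no claim about them. In degree $n$ every form is closed, and the theorem says nothing about that degree.
\end{remark}

\end{document}
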